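\documentclass[12pt, a4paper, parskip=half, abstract=true]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Map}{Map}

\title{Uniform excision and finite decomposition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bunke, Engel, Kasprowski and Winges on forget-control maps for spaces with equivariant finite decomposition complexity. It rests on a uniform version of excision and needs neither weak additivity nor weak transfers.
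\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a group, let $\bC$ be a cocomplete stable $\infty$-category, and let $E\colon G\BC\to\bC$ be an equivariant coarse homology theory. Evaluating $E$ on the motivic forget-control map of a $G$-bornological coarse space $X$ \cite[Def.~11.10]{equiv} gives a morphism
\[E(\beta_X)\colon E(F^\infty(X))\to\Sigma E(F^0(X))\ .\]
This note contains a short proof of the following result.

\begin{theorem}\label{thm:forget}
Assume:
\begin{enumerate}
\item The target category $\bC$ is compactly generated.
\item The space $X$ has $G$-FDC (Definition~\ref{def:fdc}).
\item The action of $G$ on $X$ is discontinuous (Definition~\ref{def:disc}).
\end{enumerate}
Then $E(\beta_X)$ is an equivalence.
\end{theorem}

Bunke, Engel, Kasprowski and Winges proved this in \cite[Thm.~1.1]{fdc} under the further assumptions that $E$ is weakly additive and admits weak transfers. They applied it in \cite{inj} to the injectivity of assembly maps.

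By construction, $\beta_X$ is the boundary map of a fibre sequence $F^0(X)\to F(X)\to F^\infty(X)$, and $E(F(X))$ is given by
\begin{equation}\label{eq:Phi}
\Phi(X):=\colim_S E(\cO(P_S(X)))\ .
\end{equation}
Here $S$ runs over the invariant entourages of $X$, and $\cO(P_S(X))$ is the cone over the Rips complex. An object $C$ of $\bC$ is a \emph{phantom object} if $\Map(K,C)\simeq *$ for all compact objects $K$. Such objects vanish if $\bC$ is compactly generated. So Theorem~\ref{thm:forget} follows from the next statement, in which $\bC$ is arbitrary. It is the main theorem of \cite[Sec.~3]{fdc}, again without the two assumptions on $E$.

\begin{theorem}\label{thm:main}
Assume:
\begin{enumerate}
\item The space $X$ has $G$-FDC.
\item The action of $G$ on $X$ is discontinuous.
\end{enumerate}
Then $\Phi(X)$ is a phantom object.
\end{theorem}

Finite decomposition complexity is due to Guentner, Tessera and Yu \cite{GTY12,GTY13}. Their method, a Mayer--Vietoris induction along decompositions, was carried over to higher algebraic $K$-theory by Ramras, Tessera and Yu \cite{RTY}, made equivariant by Kasprowski \cite{Kas}, and axiomatized in \cite{fdc}. For trivial $G$, strong theories and finite asymptotic dimension, Bunke and Engel \cite[Thm.~10.4]{BE}, following Wright \cite{Wri}, showed that $\Phi(X)\simeq0$ without using transfers or additivity. Bunke \cite{Bun} later gave a short proof of the phantom statement in that case, using weak transfers.

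We keep the induction and change the inductive step. The proof in \cite{fdc} follows a class through a long exact Mayer--Vietoris sequence. It enlarges the scale to kill the boundary of the class, then lifts the class, and then enlarges the scale again. The pieces have to stay apart during this process. To arrange this, the induction is run for sequences of spaces, with semi-free unions of cones and with Rips complexes whose scale varies from place to place.

We lift the class to a \emph{push-out} in $\bC$ instead. Proposition~\ref{prop:uniform} says that this can be done at a scale which is fixed before the decomposition is chosen. We then choose one decomposition which is disjoint at that scale, and observe that a push-out of phantom objects is a phantom object. Sequences occur only in Section~\ref{sec:hom}, which involves no Rips complexes. The only facts about $E$ that we use are its four axioms.

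Proposition~\ref{prop:uniform} is an axiomatic counterpart of the controlled Mayer--Vietoris sequences used in \cite{GTY12,GWY,OY}. Its proof passes to a sequence of copies of a space and returns to a single copy by compactness. This device is taken from \cite{fdc,Bun}; compare also \cite{Bar}. Our immersions play the role of the coarse embeddings of metric families in \cite{GTY13}, and the choice of barycentres in Proposition~\ref{prop:base} is that of \cite{fdc}.

\section{Equivariant coarse homology theories}\label{sec:hom}

\subsection{The axioms}

We use the language of $G$-bornological coarse spaces from \cite[Sec.~2]{equiv}. Members of a coarse structure are called \emph{controlled sets}. We reserve the word \emph{entourage} for those which are invariant, symmetric and contain the diagonal; these are cofinal. An \emph{equivalence} is a morphism which has an inverse up to closeness.

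Invariant subsets $A$ of a space $Z$ carry the induced structures. For an entourage $R$ of $Z$ we write $A_R$ for $A$ with the induced bornology and with the coarse structure generated by $R\cap(A\times A)$.

The functor $E$ has the following properties \cite[Def.~3.10]{equiv}.
\begin{enumerate}
\item \emph{Excision.} Let $(A_\lambda)$ be a filtered family of invariant subsets of $Z$ such that every thickening $R[A_\lambda]$ lies in some member. Let $B$ be an invariant subset with $A_\lambda\cup B=Z$ for some $\lambda$. Then
\[\colim_\lambda\big(E(A_\lambda)\sqcup_{E(A_\lambda\cap B)}E(B)\big)\xrightarrow{\ \simeq\ }E(Z)\ .\]
\item \emph{Coarse invariance.} $E$ inverts equivalences.
\item \emph{Vanishing on flasques.} We have $E(Z)\simeq0$ if $Z$ has an endomorphism $h$ such that $h$ is close to the identity, $\bigcup_k(h^k\times h^k)(R)$ is controlled for every entourage $R$, and for every bounded $D$ some $h^k(Z)$ is disjoint from $GD$.
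\item \emph{$u$-continuity.} $\colim_RE(Z_R)\xrightarrow{\simeq}E(Z)$.
\end{enumerate}
If $Z$ is the union of two coarsely disjoint invariant subsets $A$ and $B$, then excision and $E(\emptyset)\simeq0$ give $E(A)\oplus E(B)\simeq E(Z)$. The resulting \emph{projection} $E(Z)\to E(A)$ is natural for morphisms which respect both parts.

From now on $K$ denotes a compact object of $\bC$. Compact objects are closed under shifts. Hence an object is a phantom object if and only if all morphisms from compact objects to it vanish, and the long exact sequence shows that push-outs of phantom objects are phantom objects.

\subsection{Weak transfers}

Let $Z$ be a $G$-bornological coarse space. The free union $\hat Z:=\coprod^{\free}_{n\in\IN}Z$ is the $G$-set $\IN\times Z$ with the following structures. Its entourages are the sets $\bigsqcup_nR_n$ for arbitrary sequences $(R_n)$ of entourages of $Z$. Its bornology is generated by the bounded subsets of the individual copies. Let $p_n\colon E(\hat Z)\to E(Z)$ be the projection onto the $n$th copy.

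\begin{lem}\label{lem:transfer}
For every $\xi\colon K\to E(Z)$ there is $\eta\colon K\to E(\hat Z)$ with $p_n\circ\eta\simeq\xi$ for all $n$.
\end{lem}

A weak transfer in the sense of \cite{fdc} provides a morphism $\mathrm{tr}\colon E(Z)\to E(\hat Z)$ with $p_n\circ\mathrm{tr}\simeq\mathrm{id}$ for all $n$. Under the assumptions of \cite{fdc} one can therefore take $\eta:=\mathrm{tr}\circ\xi$ and skip the following proof.

\begin{proof}
Give subsets $N$ of $\IN$ the metric structures and the trivial action. Let $N_r$ be $N$ with the coarse structure generated by the pairs at distance at most $r$. Put $H(N):=E(N\otimes Z)$ and $H_r(N):=E(N_r\otimes Z)$. By $u$-continuity, $H(N)\simeq\colim_rH_r(N)$.

Let $L$ be the union of the integer intervals $[m^2,(m+1)^2]$ for even $m$, and let $L'$ be the union for odd $m$. Then $L\cup L'=\IN$, and $M:=L\cap L'$ is the set of positive squares. If $\tilde L$ is a thickening of $L$, then the inclusions $L\to\tilde L$ and $M\to\tilde L\cap L'$ are equivalences. Moreover, the shift shows that $\IN\otimes Z$ is flasque. By excision,
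\[H(M)\xrightarrow{\ \simeq\ }H(L)\oplus H(L')\ .\]
So there is $\omega\colon K\to H(M)$ whose image in $H(L)$ is $\xi$, placed at $\{0\}\times Z$, and whose image in $H(L')$ is zero. By compactness we may assume that $\omega$ takes values in $H_r(M)$ for some $r\ge1$, and that the two identities hold in $H_r(L)$ and $H_r(L')$.

Whenever $N\cap[0,a]$ is a union of coarse components of $N_r$, let
\[\sigma_a\colon H_r(N)\to H_r(N\cap[0,a])\to E(Z)\]
be the projection followed by the map induced by $(n,z)\mapsto z$. These maps are compatible with inclusions between such sets $N$. Let $m>r$ be odd. In $L$ the point $m^2$ is followed by a gap longer than $r$, and in $L'$ so is the point $(m-1)^2$. Computing in $L$ and in $L'$, respectively, we find
\[\sigma_{m^2}\circ\omega\simeq\xi\ ,\qquad\sigma_{(m-1)^2}\circ\omega\simeq0\ .\]
Their difference $\xi$ is the component of $\omega$ in the summand $E(\{m^2\}\times Z)$.

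Each point of $M':=\{m^2\mid m>r\text{ odd}\}$ is a coarse component of $M_r$. We obtain $\eta$ by projecting $\omega$ to $H_r(M')$ and applying the morphism $M'_r\otimes Z\to\hat Z$ given by an enumeration of $M'$.
\end{proof}

\subsection{Uniform excision}

Let $A$ and $B$ be invariant subsets which cover $Z$. For an entourage $R$ of $Z$ we form the push-out
\[E_R(A,B):=E(R[A]_R)\sqcup_{E((R[A]\cap B)_R)}E(B_R)\ .\]
It comes with a canonical morphism to $E(Z)$. Apply excision to the family $(R[A])_R$ and $u$-continuity to each of the three terms. Since the diagonal is cofinal among pairs of entourages, we get
\begin{equation}\label{eq:exc}
\colim_RE_R(A,B)\xrightarrow{\ \simeq\ }E(Z)\ .
\end{equation}
Thus every $\xi\colon K\to E(Z)$ factors through some $E_R(A,B)$. We now show that $R$ can be chosen independently of the cover.

\begin{prop}\label{prop:uniform}
For every $\xi\colon K\to E(Z)$ there is an entourage $R$ of $Z$ such that $\xi$ factors through $E_R(A,B)\to E(Z)$ for all invariant subsets $A,B$ with $A\cup B=Z$.
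\end{prop}

\begin{proof}
Choose $\eta$ as in Lemma~\ref{lem:transfer}. By $u$-continuity it lifts to $E(\hat Z_Q)$ for some entourage $Q=\bigsqcup_nQ_n$.

Suppose that no $R$ has the required property. Then for every $n$ there is a cover $(A_n,B_n)$ of $Z$ such that $\xi$ does not factor through $E_{(Q_n)^n}(A_n,B_n)$. The subsets $A:=\bigsqcup_nA_n$ and $B:=\bigsqcup_nB_n$ cover $\hat Z_Q$, and the powers of $Q$ are cofinal among the entourages of this space. By \eqref{eq:exc} for $\hat Z_Q$, the morphism $\eta$ factors through $E_{Q^k}(A,B)$ for some $k$.

The three spaces in this push-out, and also $\hat Z$, are the coarsely disjoint unions of their parts inside and outside the $k$th copy of $Z$. The projections therefore give a commutative square
\[\xymatrix{E_{Q^k}(A,B)\ar[r]\ar[d]&E(\hat Z)\ar[d]^{p_k}\\
E_{(Q_k)^k}(A_k,B_k)\ar[r]&E(Z)}\]
So $\xi\simeq p_k\circ\eta$ factors through the lower left corner. This contradicts the choice of $(A_k,B_k)$.
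\end{proof}

\section{Finite decomposition complexity}

\subsection{Decompositions and immersions}

We first recall the definitions of \cite[Sec.~3.1]{fdc}. Let $X$ be a $G$-coarse space. We write $C_X$ for the union of its entourages, that is, for the relation of lying in the same coarse component. The space $X$ is \emph{semi-bounded} if $C_X$ is an entourage.

A family $(U_i)_{i\in I}$ of subsets of $X$ is \emph{equivariant} if $I$ is a $G$-set and $gU_i=U_{gi}$ for all $g$ and $i$. It is \emph{$T$-disjoint} for an entourage $T$ if $T[U_i]\cap U_{i'}=\emptyset$ whenever $i\neq i'$. For an equivariant family, $\coprod^{\sub}_iU_i$ is the disjoint union with the coarse structure generated by the sets $\bigsqcup_i(T\cap(U_i\times U_i))$ for all entourages $T$ of $X$. If $X$ has a bornology, we pull it back along the canonical map $\coprod^{\sub}_iU_i\to X$. The family is \emph{nice} if $\coprod^{\sub}_iU_i\to\coprod^{\sub}_iT[U_i]$ is an equivalence for every entourage $T$.

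\begin{ddd}\label{def:fdc}
The space $X$ is \emph{decomposable} over a class $\cF$ of $G$-coarse spaces if for every entourage $T$ there are two nice, $T$-disjoint equivariant families $(U_i)$ and $(V_j)$ which together cover $X$ and for which $\coprod^{\sub}_iU_i$ and $\coprod^{\sub}_jV_j$ lie in $\cF$. The spaces with \emph{$G$-FDC} form the smallest class which contains the semi-bounded spaces and every space decomposable over it.
\end{ddd}

\begin{ddd}\label{def:disc}
The action on $X$ is \emph{discontinuous} if $Gx\cap T[x']$ is finite for all points $x,x'$ and all entourages $T$.
\end{ddd}

For a $G$-bornological coarse space both notions refer to the underlying $G$-coarse space. The induction will use the following class of maps.

\begin{ddd}
An equivariant controlled map $f\colon Y\to X$ is an \emph{immersion} if $C_Y\cap(f\times f)^{-1}(T)$ is controlled for every entourage $T$ of $X$.
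\end{ddd}

Let $f\colon Y\to X$ and $f'\colon X\to X'$ be equivariant controlled maps.

\begin{lem}\label{lem:imm}\mbox{}
\begin{enumerate}
\item If $f$ and $f'$ are immersions, then so is $f'f$.
\item If $f'f$ is an immersion, then so is $f$.
\item Equivalences and the canonical maps $\coprod^{\sub}_iU_i\to X$ are immersions.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from $(f\times f)(C_Y)\subseteq C_X$, and the second from
\[(f\times f)^{-1}(T)\subseteq(f'f\times f'f)^{-1}\big((f'\times f')(T)\big)\ .\]
An equivariant map close to the identity is an immersion, so the second claim applies to equivalences. Finally, every coarse component of $\coprod^{\sub}_iU_i$ lies in a single $U_i$.
\end{proof}

\subsection{Structure of the proof}

We use the following variant of the vanishing condition of \cite{fdc}.

\begin{ddd}
Let $\cV$ be the class of $G$-coarse spaces $X$ such that $\Phi(Y)$ is a phantom object for every $G$-bornological coarse space $Y$ which has a discontinuous action and admits an immersion into $X$.
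\end{ddd}

Proposition~\ref{prop:step} shows that $\cV$ is closed under decomposition. Proposition~\ref{prop:base} implies that it contains the semi-bounded spaces.

\subsection{Properties of the Rips complex}

Let $Y$ be a $G$-bornological coarse space with an entourage $S$. The simplices of $P_S(Y)$ are the finite non-empty subsets $\sigma$ of $Y$ with $\sigma\times\sigma\subseteq S$. This complex carries the spherical path metric $d$, which may take the value $\infty$. Accordingly, we view its points as the unit vectors $\mu$ in $\ell^2(Y)$ with non-negative entries whose support is a simplex. Then $d$ is the path metric induced by the angle $\angle$. In particular,
\begin{equation}\label{eq:angle}
d(\mu,\nu)\ge\angle(\mu,\nu)\ ,\quad\text{with equality if $\mu$ and $\nu$ lie in a common simplex.}
\end{equation}
Rescaling $d$ would not change the cone. A subset of $P_S(Y)$ is bounded if all its points are supported in one bounded subset of $Y$.

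The cone $\cO(P_S(Y))$ is the $G$-set $[0,\infty)\times P_S(Y)$ with the bornology generated by products of bounded sets, and with the hybrid coarse structure \cite[Sec.~9]{equiv}. To describe the latter, put
\[\delta((t,\mu),(s,\nu)):=|t-s|+d(\mu,\nu)\ .\]
A set $R$ of pairs is controlled if and only if $\delta$ is bounded on $R$ and for every $\epsilon>0$ there is $r$ such that $\delta\le\epsilon$ on all pairs in $R$ with $\max(t,s)>r$. By the support of $(t,\mu)$ we mean that of $\mu$.

The cone is functorial in the pair $(Y,S)$, the object $\Phi(Y)$ of \eqref{eq:Phi} is functorial in $Y$, and the maps $E(\cO(P_S(Y)))\to\Phi(Y)$ are natural. We only need this for inclusions of sets.

Let $R$ be an entourage of $Z:=\cO(P_S(Y))$.

\begin{lem}\label{lem:rips}
There is an entourage $T$ of $Y$ which contains $S$ and has the following properties.
\begin{enumerate}
\item For all $((t,\mu),(s,\nu))$ in $R$ we have $\supp\mu\times\supp\nu\subseteq T$.
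\item Let $N=\coprod^{\sub}_iN_i$ for a $T$-disjoint equivariant family $(N_i)$ in $Y$. Then $T_N:=T\cap(N\times N)$ is an entourage of $N$. If $A$ is an invariant subset of $Z$ whose points are supported in $N$, then the inclusion is a morphism
\[A_R\to\cO(P_{T_N}(N))\ .\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose an integer $k$ with $\delta<k$ on $R$, and put $T:=S^{k+1}$. For a pair in $R$, cut a path of length less than $k$ from $\mu$ to $\nu$ into $k$ pieces of length less than $1$. By \eqref{eq:angle}, consecutive division points are not orthogonal, so their supports intersect. This proves (1).

In (2), the $T$-disjointness gives $T_N=\bigsqcup_i(T\cap(N_i\times N_i))$, which is an entourage of $N$. For a pair in $R\cap(A\times A)$, the set $\supp\mu\cup\supp\nu$ is a simplex of $P_{T_N}(N)$ by (1). By \eqref{eq:angle}, the distance of $\mu$ and $\nu$ in $P_{T_N}(N)$ is thus at most their distance in $P_S(Y)$. Hence $R\cap(A\times A)$ is controlled in the target. The inclusion is proper because both bornologies come from $Y$.
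\end{proof}

\subsection{Vanishing is closed under decomposition}

\begin{prop}\label{prop:step}
If $X$ is decomposable over $\cV$, then $X$ lies in $\cV$.
\end{prop}

\begin{proof}
Let $f\colon Y\to X$ be an immersion, where $Y$ is a $G$-bornological coarse space with discontinuous action. Every morphism $K\to\Phi(Y)$ comes from some $\xi\colon K\to E(Z)$ with $Z=\cO(P_S(Y))$. We choose, in this order:
\begin{itemize}
\item an entourage $R$ of $Z$ for $\xi$ as in Proposition~\ref{prop:uniform};
\item an entourage $T$ of $Y$ for $R$ as in Lemma~\ref{lem:rips};
\item an entourage $T'$ of $X$ containing $(f\times f)(T^3)$;
\item nice, $T'$-disjoint equivariant families $(U_i)$ and $(V_j)$ which together cover $X$, with $\coprod^{\sub}_iU_i$ and $\coprod^{\sub}_jV_j$ in $\cV$.
\end{itemize}
Define
\[U:=\coprod^{\sub}_iT[f^{-1}(U_i)]\ ,\qquad V:=\coprod^{\sub}_jf^{-1}(V_j)\ ,\qquad W:=\coprod^{\sub}_{(i,j)}\big(T[f^{-1}(U_i)]\cap f^{-1}(V_j)\big)\ .\]
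All three families are $T$-disjoint by the choice of $T'$. So $U$, $V$ and $W=U\cap V$ are invariant subsets of $Y$ whose coarse structures are contained in the induced ones. In particular, their actions are discontinuous.

The controlled maps
\[U\xrightarrow{f}\coprod^{\sub}_iT'[U_i]\ ,\qquad V\xrightarrow{f}\coprod^{\sub}_jV_j\ ,\qquad W\to V\]
become immersions after composition with the canonical maps to $X$, $X$ and $Y$, respectively. By Lemma~\ref{lem:imm} they are immersions. By niceness, the target of the first one is equivalent to $\coprod^{\sub}_iU_i$. Hence each of $U$, $V$ and $W$ admits an immersion into a member of $\cV$. It follows that $\Phi(U)\sqcup_{\Phi(W)}\Phi(V)$ is a phantom object.

Let $A$ be the set of points of $Z$ whose support meets $\bigcup_if^{-1}(U_i)$, and put $B:=Z\setminus A$. The points of $B$ are supported in $V$. By Lemma~\ref{lem:rips}(1), the points of $R[A]$ are supported in $U$. So those of $R[A]\cap B$ are supported in $W$. By Lemma~\ref{lem:rips}(2), the inclusions form a morphism in $G\BC$ from the left square to the right square:
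\[\xymatrix{(R[A]\cap B)_R\ar[r]\ar[d]&B_R\ar[d]\\R[A]_R\ar[r]&Z}\qquad\qquad
\xymatrix{\cO(P_{T_W}(W))\ar[r]\ar[d]&\cO(P_{T_V}(V))\ar[d]\\\cO(P_{T_U}(U))\ar[r]&\cO(P_T(Y))}\]
We apply $E$, compose with the natural maps to $\Phi$, and take push-outs. The result is a commutative square
\[\xymatrix{E_R(A,B)\ar[r]\ar[d]&E(Z)\ar[d]\\\Phi(U)\sqcup_{\Phi(W)}\Phi(V)\ar[r]&\Phi(Y)}\]
By the choice of $R$, the morphism $\xi$ lifts to the upper left corner. The lower left corner is a phantom object, so the image of $\xi$ in $\Phi(Y)$ is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $Y$ be a $G$-bornological coarse space.

\begin{prop}\label{prop:base}
If $Y$ is semi-bounded and the action is discontinuous, then $\Phi(Y)\simeq0$.
\end{prop}

\begin{proof}
Since $S:=C_Y$ is the largest entourage, it suffices to show that $\cO(P_S(Y))$ is flasque. The components of $P_S(Y)$ are the full simplices spanned by the coarse components of $Y$. Choose one orbit in $Y$ above each orbit of coarse components. The union of the chosen orbits meets every coarse component in a non-empty set, which is finite by discontinuity. Its barycentre is an equivariant choice of a base point $b$ in each component of $P_S(Y)$.

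For $\lambda$ in $[0,1]$ let $c_\lambda(\mu)$ be the point on the geodesic from $b$ to $\mu$ at distance $\lambda\,d(b,\mu)$ from $b$. Then $c_\lambda c_{\lambda'}=c_{\lambda\lambda'}$. Each component is a convex subset of the closed hemisphere centred at $b$. There $c_\lambda$ is $1$-Lipschitz, as one sees in polar coordinates from $\sin(\lambda\theta)\le\sin\theta$ for $0\le\theta\le\pi/2$. Consequently,
\begin{equation}\label{eq:contract}
d(c_\lambda(\mu),c_{\lambda'}(\nu))\le d(\mu,\nu)+2|\lambda-\lambda'|\ .
\end{equation}
For $k\ge1$ put $t_k:=\sqrt{t^2+k}$. The equivariant map $h(t,\mu):=(t_1,c_{t/t_1}(\mu))$ has the iterates
\[h^k(t,\mu)=(t_k,c_{t/t_k}(\mu))\ .\]
It is proper, since it increases the height $t$ and preserves components, and since $S[D]$ is bounded for bounded $D$. It is close to the identity, and hence controlled, since $t_1-t$ and $1-t/t_1$ are bounded and tend to zero as $t\to\infty$. The image of $h^k$ has height at least $\sqrt k$, so it eventually avoids the $G$-orbit of any bounded set.

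It remains to show that $R':=\bigcup_{k\ge1}(h^k\times h^k)(R)$ is controlled for every entourage $R$. The functions $t\mapsto t_k$ and $t\mapsto t/t_k$ are $1$-Lipschitz. By \eqref{eq:contract}, every $h^k$ is $3$-Lipschitz for $\delta$, so $\delta$ is bounded on $R'$. Given $\epsilon>0$, choose $r$ such that $\delta\le\epsilon/3$ on the pairs in $R$ with $\max(t,s)>r$. All images of these pairs satisfy $\delta\le\epsilon$. For a pair in $R$ with $t,s\le r$, both images under $h^k$ lie within $(r^2+2r)/\sqrt k$ of $(\sqrt k,b)$. Their distance can exceed $\epsilon$ only if $k\le k_0$, where $k_0$ depends only on $r$ and $\epsilon$. In that case their heights are at most $\sqrt{r^2+k_0}$. Thus $R'$ is controlled.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $f\colon Y\to X'$ is an immersion and $X'$ is semi-bounded, then $C_Y=C_Y\cap(f\times f)^{-1}(C_{X'})$ is controlled, so $Y$ is semi-bounded. By Proposition~\ref{prop:base}, the class $\cV$ therefore contains all semi-bounded spaces. By Proposition~\ref{prop:step} it contains all spaces with $G$-FDC. In particular it contains $X$, and the theorem follows by considering the immersion $\mathrm{id}_X$.
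\end{proof}

\end{document}
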